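\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MinCSP}{\textsc{MinCSP}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\nand}{\mathrm{nand}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}

\title{A kernelization dichotomy for Boolean Minimum Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $\Gamma$ of Boolean relations, the $\MinCSP(\Gamma)$ problem asks whether some assignment violates at most $k$ of a given list of constraints over $\Gamma$. This covers many cut and transversal problems, among them \textsc{Edge Bipartization} and \textsc{Almost 2-SAT}. Kim et al.\ (SODA '23) determined for which $\Gamma$ the problem is fixed-parameter tractable in $k$. Polynomial kernels have been known for individual languages, through the matroid-based tools of Kratsch and Wahlstr\"om (FOCS '12).

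We determine for every finite Boolean $\Gamma$ whether $\MinCSP(\Gamma)$ has a polynomial kernel. First we give a deterministic polynomial kernel whenever the cost of each relation, after a suitable renaming of truth values, is the sum of one directed hyperedge and a monotone function. Then we show that no other nontrivial language has a polynomial compression, unless $\collapse$. For this we introduce recursive compositions in which cheap selectors for about $\sqrt N$ items drive a selector for $N$ items.
\end{abstract}

\section{Introduction}

A \emph{Boolean constraint language} is a finite set $\Gamma$ of relations over $\{0,1\}$. In the $\MinCSP(\Gamma)$ problem we are given a multiset of constraints $R(x_1,\dots,x_r)$ with $R\in\Gamma$ and an integer $k$, and have to decide whether some assignment violates at most $k$ of them. Suitable languages give minimum $s$-$t$ cut in graphs, digraphs and hypergraphs of bounded rank, as well as \textsc{Vertex Cover}, \textsc{Edge Bipartization}, \textsc{Almost 2-SAT} and \textsc{Chain SAT}. The family has been classified with respect to polynomial-time solvability and approximability~\cite{Creignou,KSTW}, parameterized approximability~\cite{BEM}, and, using flow-augmentation, fixed-parameter tractability in $k$~\cite{KKPW}.

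Kernelization of cut problems has advanced one problem at a time. Kratsch and Wahlstr\"om~\cite{KW14,KW20} used gammoids and representative sets to obtain randomized polynomial kernels for \textsc{Odd Cycle Transversal}, \textsc{Almost 2-SAT} and \textsc{Digraph Pair Cut}, among others. Hols and Kratsch~\cite{HK} extended the method to \textsc{Subset Feedback Vertex Set}. They closed by asking whether the randomness is needed and by naming further problems that the method might reach. Since then Koana and Kumabe~\cite{KK} have derandomized the tools, \textsc{Vertex Multiway Cut} has received a quasi-polynomial kernel~\cite{ESW}, and \textsc{Directed Feedback Vertex Set} has been shown to have no polynomial kernel unless $\collapse$~\cite{DFVS1,DFVS2}.

Behind these results lies a general question: which cut problems have polynomial kernels, and do the matroid tools find all of them? Kernelization has been classified for the Boolean problems \textsc{Min Ones}~\cite{KW10}, \textsc{Max Ones} and \textsc{Exact Ones}~\cite{KMW}, and \textsc{Max CSP}~\cite{JW}. To our knowledge there is no such classification for $\MinCSP$, the member of this group that contains the cut problems.

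\subparagraph{Our work.}
We answer the question for all Boolean languages. The \emph{cost} $\chi_R$ of a relation $R\subseteq\{0,1\}^r$ is $0$ on $R$ and $1$ elsewhere. The \emph{dual} of $R$ is obtained by complementing all its tuples. For $\tau\in R$ let $R\oplus\tau=\{\sigma\oplus\tau\mid\sigma\in R\}$.

\begin{definition}
A \emph{hyperarc} is given by a set of \emph{tails} and a set of \emph{heads}. Both consist of coordinates, and the constant $\top=1$ may also be a tail. The hyperarc has value $1$ if some tail is true and some head is false, and value $0$ otherwise. A relation $R$ is \emph{split} if $\chi_R=g+f$ for a hyperarc $g$ and a monotone nondecreasing function $f\colon\{0,1\}^r\to\{0,1\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite Boolean constraint language. Then $\MinCSP(\Gamma)$, parameterized by $k$, has a deterministic polynomial kernelization if one of the following holds.
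\begin{enumerate}
\item[(a)] All relations contain the all-zero tuple, or all contain the all-one tuple.
\item[(b)] Every $R\in\Gamma$ is split.
\item[(c)] The dual of every $R\in\Gamma$ is split.
\item[(d)] $R\oplus\tau$ is split for every $R\in\Gamma$ and every $\tau\in R$.
\end{enumerate}
Otherwise it has no polynomial compression, unless $\collapse$.
\end{theorem}

The criterion can be checked from the truth tables, and the boundary it draws differs from that of fixed-parameter tractability. Consider $B(x,y,z)=x\wedge(y\to z)$, in which a single deletion removes an arc and also releases an unrelated variable. Its cost is not submodular. Nevertheless $B$, together with all $2$-clauses and any at-most-one relation, satisfies (d), because $\neg x\wedge(y\to z)$ has cost
\[
[(x\vee y)\wedge\neg z]+[x\wedge z].
\]
In contrast, there is no polynomial kernel for $B$ together with $\neg u\vee\neg v\vee\neg w$, nor for $B$ together with $(\neg p\vee\neg q)\wedge(\neg u\vee\neg v)$. Both of these problems are fixed-parameter tractable~\cite{KKPW}, and each of the three relations is harmless when combined with unary constraints alone.

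In the first part (Section~\ref{sec:kernel}) we prove the upper bounds. The argument follows the kernels for \textsc{Digraph Pair Cut} and \textsc{Almost 2-SAT} in~\cite{KW20}: solutions are pushed towards the sources, representative sets reduce the monotone terms, and cut covering reduces the hyperarcs. Theorem~\ref{thm:main} says that for Boolean $\MinCSP$ these tools reach every polynomial kernel.

In the second part (Sections~\ref{sec:patterns} and~\ref{sec:classify}) we prove the lower bounds, which contain the main new ideas. We isolate three hard patterns and show that every remaining language exhibits one of them. The first pattern allows instances to be concatenated, a standard device for cut problems (cf.~\cite{CKPPW}). For the other two we select an instance by cutting the side branches along one path of a binary tree. Tree-shaped selectors were used before, for example in~\cite{KW10}. The difficulty here is that cutting the tree at its root is much cheaper than descending, so the side cuts must be forced from outside. We force them by conflicts between two hash values of a tree node, each chosen by a recursively built selector with about $\sqrt N$ outputs. Iterating gives selectors for $N$ instances at cost $\Oh(N^\varepsilon)$, for every $\varepsilon>0$.

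\section{Preliminaries}

Relations are nonempty, since a constraint that is always violated can be dropped while lowering $k$. A \emph{formula} is a multiset of constraints, and a variable may occur several times in one constraint. The \emph{cost} of an assignment is the number of constraints it violates. We write tuples as strings.

A relation is \emph{bijunctive} if it is a conjunction of clauses with at most two literals, or equivalently if it is closed under majority. It is \emph{negative} (also called IHS-B$-$) if it is a conjunction of unit clauses, implications, and clauses with only negative literals. A language has one of these properties if all its relations do.

By $\cl\Gamma$ we denote the set of relations definable from $\Gamma$, equality and the constants $0,1$ by conjunction and existential quantification. We use the following consequence of Post's lattice.

\begin{lemma}[\cite{Post,BRSV,CKZ}]\label{lem:post}
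For every Boolean language $\Gamma$ one of the following holds:
\begin{enumerate}
\item[(i)] $\cl\Gamma$ contains $(x\wedge y)\to z$ or its dual;
\item[(ii)] $\cl\Gamma$ contains $x\oplus y\oplus z=0$;
\item[(iii)] $\Gamma$ is bijunctive and $\cl\Gamma$ contains $x\ne y$;
\item[(iv)] $\Gamma$ or its dual is negative.
\end{enumerate}
\end{lemma}

A relation is \emph{2-monotone} if it has the form $x_1\wedge\dots\wedge x_a$, or $\neg y_1\wedge\dots\wedge\neg y_b$, or the disjunction of two such conjunctions. Its cost is then submodular.

\begin{lemma}[\cite{Creignou,KSTW}]\label{lem:np}
$\MinCSP(\Gamma)$ is in $\mathrm{P}$ if $\Gamma$ satisfies (a) or all its relations are 2-monotone. Otherwise it is $\mathrm{NP}$-complete.
\end{lemma}

\subparagraph{Parameterized complexity.}
A \emph{polynomial compression} maps an instance with parameter $k$, in polynomial time, to an equivalent instance of some fixed language whose size is $k^{\Oh(1)}$. It is a \emph{polynomial kernelization} if the target is the problem itself. Our lower bounds rest on the following form of composition.

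\begin{lemma}[\cite{DvM,BJK}]\label{lem:comp}
Let $L$ be an $\mathrm{NP}$-hard problem with instances $(I,\ell)$, where $\ell\le|I|$, and let $Q$ be a parameterized problem. Suppose that for every $\varepsilon>0$ a polynomial-time algorithm turns instances $(I_1,\ell),\dots,(I_t,\ell)$ of size at most $s$ into an instance of $Q$ with parameter at most $t^\varepsilon s^{\Oh(1)}$ that is positive if and only if some input is. Then $Q$ has no polynomial compression, unless $\collapse$.
\end{lemma}

\textsc{Almost 2-SAT}, the problem of violating at most $k$ clauses of a 2-CNF formula with $n$ variables, can be solved in time $15^k$ times a polynomial~\cite{RO}. It also has a deterministic polynomial-time $\Oh(\log^2n)$-approximation~\cite{KPRT}.

\subparagraph{Gammoids, representative sets, and cut covering.}
Let $D$ be a digraph. An \emph{$(A,B)$-cut} is a set of nodes meeting all paths from $A$ to $B$, and it may intersect $A\cup B$. A set $Y$ is \emph{linked} to $S$ if there are $|Y|$ disjoint paths from $S$ to $Y$. The sets linked to $S$ form the \emph{gammoid} with sources $S$, a matroid of rank $|S|$. A node $v\notin Y$ \emph{extends} $Y$ if $Y\cup\{v\}$ is linked to $S$.

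The next two lemmas go back to Lov\'asz~\cite{Lovasz}, Marx~\cite{Marx}, and Kratsch and Wahlstr\"om~\cite{KW20}. The deterministic versions are due to Koana and Kumabe.

\begin{lemma}[\cite{KK}]\label{lem:rep}
Let $r$ be fixed. Given $D$, $S$ and a family $\mathcal F$ of $r$-tuples of nodes, one can compute in deterministic polynomial time a subfamily $\mathcal F'$ of size at most $2|S|^r$ such that the following holds for every linked set $Y$. If all entries of some tuple in $\mathcal F$ extend $Y$, then all entries of some tuple in $\mathcal F'$ extend $Y$.
\end{lemma}

\begin{lemma}[\cite{KK}]\label{lem:cover}
Given $D$ and disjoint node sets $S,S'$, one can compute in deterministic polynomial time a set $Z\supseteq S\cup S'$ of size $\Oh((|S|+|S'|)^3)$ that contains a minimum $(A,B)$-cut for all $A\subseteq S$ and $B\subseteq S'$.
\end{lemma}

\section{Polynomial kernelization for split relations}\label{sec:kernel}

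In this section we prove the positive half of Theorem~\ref{thm:main}. All nontrivial cases reduce to the following problem, in which the arity $r$ is a constant.

\begin{center}
\framebox{\begin{minipage}{0.95\textwidth}
\textsc{Split Cut}\hfill\textbf{Parameter:} $k+|T|+p$\\
\textbf{Input:} Variables $V$, terminals $T\subseteq V$, an integer $k$, and a multiset of $\{0,1\}$-valued terms on at most $r$ variables each. The terms are hyperarcs, monotone nondecreasing functions, and $p$ arbitrary functions of terminals.\\
\textbf{Question:} Is there an assignment on which at most $k$ terms have value $1$?
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:splitcut}
\textsc{Split Cut} has a deterministic polynomial compression into a language in $\mathrm{NP}$.
\end{lemma}

We call a term \emph{violated} if it has value $1$. Constant terms can be removed, so each monotone term is a disjunction of nonempty conjunctions of variables. The proof has three steps: we show that closest solutions suffice, we reduce the number of monotone terms, and we shrink the set of hyperarcs.

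\subparagraph{Closest solutions.}
We define a digraph $D$ whose nodes have \emph{inputs} and \emph{outputs}.
\begin{itemize}
\item Each hyperarc is a node, with its tails as inputs and its heads as outputs.
\item For each $t\in T\cup\{\top\}$ there are $k+1$ \emph{sources} with output $t$ and no input.
\item For each $v\in V$ there is a \emph{sink} $v'$ with input $v$ and no output.
\end{itemize}
There is an arc from one node to another if an output of the first is an input of the second. Let $S$ be the set of all sources. For $A\subseteq T$ let $S_A$ be the set of sources of $A\cup\{\top\}$.

For a set $X$ of hyperarcs, let $\beta_{A,X}$ make $v$ true if and only if $v'$ is reachable from $S_A$ in $D-X$. This is the least assignment that makes $A$ true and violates no hyperarc outside $X$. We call $(A,X)$ \emph{closest} if $|X|\le k$ and $X$ is the only $(S_A,X)$-cut of size at most $|X|$.

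\begin{lemma}\label{lem:closest}
Let $\beta$ be an assignment that violates at most $k$ hyperarcs. There is a closest pair $(A,X)$ such that $\beta_{A,X}\le\beta$, both assignments agree on $T$, and $\beta_{A,X}$ violates at most as many hyperarcs as $\beta$.
\end{lemma}

\begin{proof}
Let $A$ be the set of terminals that are true in $\beta$, and let $X_0$ be the set of hyperarcs that $\beta$ violates. Among the minimum $(S_A,X_0)$-cuts choose $X$ such that the set of nodes reachable from $S_A$ in $D-X$ is inclusion-minimal. Then $|X|\le|X_0|\le k$. A minimum cut of this size contains no sink. It also contains no source, because sources come in groups of $k+1$ twins. Hence it consists exactly of the out-neighbors of its reachable set.

We have $\beta_{A,X}\le\beta_{A,X_0}\le\beta$. As $A$ is true in $\beta_{A,X}$, the two assignments agree on $T$.

Let $X'$ be an $(S_A,X)$-cut with $|X'|\le|X|$. Then $X'$ is a minimum $(S_A,X_0)$-cut whose reachable set is contained in that of $X$. By the choice of $X$ these sets are equal, and so $X'=X$.
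\end{proof}

Passing from $\beta$ to $\beta_{A,X}$ changes no terminal term and increases no monotone term. Thus every positive instance has a solution that comes from a closest pair.

\begin{lemma}\label{lem:extend}
Let $(A,X)$ be closest and let $Y=X\cup(S\setminus S_A)$. Then $Y$ is linked to $S$, and a variable $v$ is true in $\beta_{A,X}$ if and only if $v'$ extends $Y$.
\end{lemma}

\begin{proof}
Sources have no entering arcs, so each node of $S\setminus S_A$ must be linked to itself. By Menger's theorem $X$ is linked to $S_A$, and hence $Y$ is linked to $S$.

If $X\cup\{v'\}$ is linked to $S_A$, then the path to $v'$ avoids $X$, so $v$ is true. If it is not linked, then there is an $(S_A,X\cup\{v'\})$-cut of size at most $|X|$. This cut equals $X$ because $(A,X)$ is closest, so $v$ is false.
\end{proof}

\subparagraph{Reducing the monotone terms.}
We write each conjunction of a monotone term as an $r$-tuple of sinks, repeating entries if necessary. Then we perform $k+1$ rounds. In each round we apply Lemma~\ref{lem:rep} to the tuples of the terms that are still unmarked, and for each returned tuple we mark one such term containing it. Finally we delete all unmarked monotone terms. At most $2(k+1)|S|^r$ monotone terms remain, where $|S|=(k+1)(|T|+1)$.

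Deleting terms keeps a positive instance positive. Conversely, let the reduced instance be positive. It has the same digraph $D$, so it has a solution $\beta_{A,X}$ with $(A,X)$ closest. Suppose that this solution violates a deleted term. By Lemma~\ref{lem:extend}, all entries of one tuple of that term extend $Y$. By Lemma~\ref{lem:rep}, every round then marked a new term that $\beta_{A,X}$ violates. This gives $k+1$ violated terms in the reduced instance, a contradiction. So the two instances are equivalent.

\subparagraph{Shrinking the digraph.}
We add the variables of the remaining monotone terms to $T$. Now every term other than a hyperarc depends on $T$ only, and $|T|$ is still polynomial in the parameter.

\begin{proof}[Proof of Lemma~\ref{lem:splitcut}]
Rebuild $D$ for the enlarged set $T$, this time with $k+1$ twin sinks for each terminal and no other sinks. Let $S'$ be the set of sinks. For $A\subseteq T$ let $\mu(A)$ be the minimum size of a cut between $S_A$ and the sinks of $T\setminus A$. A minimum cut of size at most $k$ consists of hyperarcs only. Hence, up to the threshold $k+1$, the value $\mu(A)$ is the least number of hyperarcs violated by an assignment whose set of true terminals is $A$.

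Apply Lemma~\ref{lem:cover} to $S$ and $S'$ to obtain $Z$. Let $D'$ be the digraph on $Z$ that has an arc for each path of $D$ with ends in $Z$ and no inner node in $Z$. A subset of $Z$ is a cut in $D'$ exactly if it is one in $D$, so $D'$ has the same values $\mu(A)$.

We output $D'$, the terms on $T$, and $k$. The question is whether, for some $A\subseteq T$, the value $\mu(A)$ plus the number of violated terms on $T$ is at most $k$. This problem is in $\mathrm{NP}$, and the output has polynomial size.
\end{proof}

\subparagraph{Returning to $\MinCSP$.}

\begin{lemma}\label{lem:upper}
In each of the cases (a)--(d), $\MinCSP(\Gamma)$ has a deterministic polynomial kernelization.
\end{lemma}

\begin{proof}
Case (a) is trivial. In case (b) we replace each constraint by its hyperarc and its monotone term. This gives an instance of \textsc{Split Cut} with $T=\emptyset$ in which every assignment has the same cost as before. Case (c) reduces to case (b) by complementing all variables.

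Consider case (d). A split relation is closed under coordinatewise $\wedge$. The majority of $\tau,\sigma,\sigma'$ equals $\tau\oplus((\sigma\oplus\tau)\wedge(\sigma'\oplus\tau))$, so every $R\in\Gamma$ is bijunctive. Replace each constraint by a constant number of clauses with at most two literals. If the instance is positive, some assignment violates only $\Oh(k)$ of these clauses. If $n\ge2^k$, the exact algorithm for \textsc{Almost 2-SAT} tests this in polynomial time. Otherwise the approximation algorithm has ratio $\Oh(k^2)$. So in polynomial time we can either reject or find an assignment $\alpha$ of cost $\Oh(k^3)$.

Substitute $v\oplus\alpha(v)$ for every variable $v$. A constraint $R$ that $\alpha$ satisfies with the tuple $\tau$ becomes $R\oplus\tau$, which is split. The other $\Oh(k^3)$ constraints become terminal terms, and their variables form $T$. Again we have an instance of \textsc{Split Cut} whose parameter is polynomial in $k$.

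In all cases Lemma~\ref{lem:splitcut} gives a polynomial compression into a language in $\mathrm{NP}$. By Lemma~\ref{lem:np}, either $\MinCSP(\Gamma)$ is in $\mathrm{P}$ and has a trivial kernel, or there is a polynomial-time reduction from that language back to $\MinCSP(\Gamma)$.
\end{proof}

\section{Lower bounds for three patterns}\label{sec:patterns}

In this section the constants $0$ and $1$ may appear as arguments of constraints. A \emph{pattern} prescribes some tuples that a relation must contain and some that it must exclude. All other tuples are left open.

\begin{description}
\item[Pattern I.] A relation $G(a,c,b,d)$ that contains $0000$, $1100$, $1111$, and no tuple with $ac=10$ or $bd=10$.
\item[Pattern II.] A relation $G(p,q,b,d)$ that contains $0000$, $1000$, $0100$, $0011$, and no tuple with $pq=11$ or $bd=10$.
\item[Pattern III.] Two relations. The relation $B(x,b,d)$ contains $100$, $111$, and no tuple with $x=0$ or $bd=10$. The relation $W(p,q,y,x)$ contains $0001$, $1001$, $0101$, $0010$, and no tuple with $pq=11$ or $yx=11$.
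\end{description}

\begin{lemma}\label{lem:patterns}
For the relations of any one pattern, $\MinCSP$ with constants has no polynomial compression, unless $\collapse$.
\end{lemma}

\subparagraph{Concatenating instances.}

\begin{proof}[Proof of Lemma~\ref{lem:patterns} for Pattern I]
The tuples $1010$ and $1100$ have total cost $1$, whereas their meet $1000$ and their join $1110$ have total cost $2$. So $\chi_G$ is not submodular. By Lemma~\ref{lem:np}, $\MinCSP(\{G,x,\neg x\})$ is $\mathrm{NP}$-hard.

Take $t$ instances of this problem with budget $\ell$, on disjoint sets of variables. Let $s_0=1$ and $s_t=0$, and add new variables $s_1,\dots,s_{t-1}$. In instance $i$, replace each unit constraint $x$ by $G(s_{i-1},x,x,x)$ and each unit constraint $\neg x$ by $G(x,s_i,s_i,s_i)$.

If $s_{i-1}s_i=10$, the new constraints have the same cost as the old ones. If $s_{i-1}=s_i$, giving this value to all variables of instance $i$ satisfies all its constraints. Every assignment has $s_{i-1}s_i=10$ for some $i$, and any chosen $i$ can be made the only index at which the value changes. So the union has a solution of cost at most $\ell$ if and only if some input has one. Lemma~\ref{lem:comp} applies.
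\end{proof}

\subparagraph{Selectors.}
Patterns II and III both provide two simple constraints.
\begin{itemize}
\item The constraint $\arc(b,d)$ holds on $00$ and $11$ and fails on $10$. We take $G(0,0,b,d)$ or $B(1,b,d)$, respectively.
\item The constraint $\nand(p,q)$ fails exactly on $11$. We take $G(p,q,0,0)$ or $W(p,q,0,1)$, respectively.
\end{itemize}

\begin{definition}
An \emph{$(N,C)$-selector} is a formula with $N$ designated \emph{outputs} among its variables, such that the following hold.
\begin{enumerate}
\item[(S1)] For each output there is an assignment of cost $C$ in which it is the only true output.
\item[(S2)] Every assignment has cost at least $C$, and at least $C+1$ if no output is true.
\end{enumerate}
\end{definition}

We call $C$ the \emph{budget}, and we say that an assignment as in (S1) \emph{selects} its output. In a \emph{$w$-fold copy} every constraint is repeated $w$ times. Its budget is $wC$, and having no true output costs at least $w$ more.

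The \emph{basic selector} on outputs $o_1,\dots,o_N$ consists of all constraints $\arc(1,o_i)$ and all constraints $\nand(o_i,o_j)$ with $i<j$. With $j$ true outputs its cost is $N-j+\binom j2$, so it is an $(N,N-1)$-selector. An unwanted output $o$ of any selector can be discarded by adding $\nand(o,o)$, which preserves (S1) and (S2).

\begin{lemma}\label{lem:selector}
Suppose that for every $\varepsilon>0$ we can construct $(N,\Oh(N^\varepsilon))$-selectors in time polynomial in $N$. Then there is no polynomial compression, unless $\collapse$.
\end{lemma}

\begin{proof}
Let $(H_1,\ell),\dots,(H_t,\ell)$ be instances of \textsc{Vertex Cover} on disjoint vertex sets. Take an $(\ell+1)$-fold copy of a $(t,C)$-selector with outputs $o_1,\dots,o_t$. Add $\arc(o_i,z_v)$ for each vertex $v$ of $H_i$, and $\nand(z_u,z_v)$ for each edge $uv$. Let $k=(\ell+1)C+\ell$.

If $H_i$ has a vertex cover of size at most $\ell$, select $o_i$ and make $z_v$ true exactly for the vertices of $H_i$ outside the cover. This costs at most $k$.

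Conversely, in an assignment of cost at most $k$ some $o_i$ is true, and at most $\ell$ constraints outside the selector are violated. The vertices $v$ of $H_i$ with $z_v=0$, together with one end of each violated edge, form a vertex cover of size at most $\ell$. Lemma~\ref{lem:comp} applies.
\end{proof}

\subparagraph{Squaring the number of outputs.}
In Pattern II, two true signals $p$ and $q$ force us to pay for a constraint, and its arc can then be cut at no further cost.

\begin{lemma}\label{lem:square}
Consider Pattern II and let $n\ge2$ be a power of two. From an $(n,C)$-selector we can build an $(n^2,C')$-selector, where $C'=2h(h+1)C+h$ and $h=\log_2(n^2)$.
\end{lemma}

\begin{proof}
Take a complete binary tree of depth $h$ with a variable $y_u$ for each node $u$. The root has the constant value $1$, and the leaves are the outputs.

For each depth $i=1,\dots,h$, give the nodes of depth $i$ distinct \emph{codes} in $\{0,\dots,n-1\}^2$ such that the codes of two siblings differ in both entries. This is possible because the square is partitioned into the $n^2/2$ pairs $\{(a,b),(a\oplus1,b\oplus1)\}$. Add two $(h+1)$-fold copies of the given selector, with outputs $P^i_a$ and $Q^i_b$. \emph{Layer $i$} consists of the following constraints.
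\begin{itemize}
\item For each node $u$ of depth $i$, add $G(P^i_a,Q^i_b,y_{\pi},y_u)$. Here $\pi$ is the parent of $u$ and $(a,b)$ is the code of the \emph{sibling} of $u$.
\item For each pair $(a,b)$ that is not a code at depth $i$, add $\nand(P^i_a,Q^i_b)$.
\end{itemize}

For (S1), let $u_1,\dots,u_h$ be the path from the root to the desired leaf. Make $y$ true exactly on this path, and at depth $i$ select the two entries of the code of $u_i$. The constraint of the sibling of $u_i$ is violated. The constraint of $u_i$ receives $0011$, since sibling codes differ in both entries. Every other node of depth $i$ is false and has a false parent, and at most one of its two signals is true. So its constraint holds, as do all $\nand$ constraints of the layer. The total cost is $C'$.

For (S2), suppose first that one of the $2h$ copies has no true output. It then exceeds its budget by at least $h+1$, and the total cost is at least $C'+1$. Otherwise every depth has a true pair $P^i_a,Q^i_b$, so every layer contains a violated constraint and the cost is at least $C'$. If the cost is exactly $C'$, then every layer contains exactly one. In that case at least one of the two constraints below a true inner node holds, so every true inner node has a true child. Hence some leaf is true.
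\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:patterns} for Pattern II]
Fix $j$. Start from a basic selector whose number of outputs is a power of two, and apply Lemma~\ref{lem:square} $j$ times. After discarding outputs we obtain, in polynomial time, a selector with $N$ outputs and budget $\Oh(N^{1/2^j}(\log N)^{2j})$. Since $j$ is arbitrary, Lemma~\ref{lem:selector} applies.
\end{proof}

\subparagraph{Forcing cuts by waiving conflicts.}
In Pattern III two signals cannot force the deletion of an arc. They can only force us to pay for a constraint $W$, which waives its second conflict, between $y$ and $x$. We therefore attach a small tree to every output of a selector and let a true output demand a cut on \emph{every} edge of its tree. We then waive all these demands except those beside one path. The waivers are paid for whether or not the output is true, so leaving it false saves only the few remaining cuts.

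\begin{lemma}\label{lem:waive}
Consider Pattern III and let $m=2^h\ge2$. From an $(N,C)$-selector and an $(n+1,C_0)$-selector with $n^2\ge N$ we can build an $(Nm,C')$-selector, where
\[
C'=(h+1)C+2m(m-1)+(2m-2)(2C_0+1).
\]
\end{lemma}

\begin{proof}
Let $E$ be the edge set of a complete binary tree with $m$ leaves, so $|E|=2m-2$. For a leaf $o$ let $\sib(o)$ consist of the $h$ edges that lead from a node of the root-to-$o$ path to a child off that path. We use the following selectors.
\begin{itemize}
\item An $(h+1)$-fold copy of the first selector, with outputs $y_u$. Give the $N$ indices $u$ distinct codes in $\{1,\dots,n\}^2$.
\item A $2m$-fold copy of the basic selector, with one output $z_o$ for each leaf $o$.
\item For each $e\in E$, two copies of the second selector, with outputs $P^e_0,\dots,P^e_n$ and $Q^e_0,\dots,Q^e_n$.
\end{itemize}
For each $u$ take a copy $\mathcal T_u$ of the tree whose nodes are variables and whose root is $y_u$. The leaves of these copies are the new outputs. For each $u$ and $e$ add a variable $x_{u,e}$. \emph{Group $e$} consists of four kinds of constraints:
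\begin{enumerate}
\item $W(P^e_a,Q^e_b,y_u,x_{u,e})$ for each $u$, where $(a,b)$ is the code of $u$;
\item $\nand(P^e_a,Q^e_b)$ for each pair $(a,b)\ne(0,0)$ that is not a code;
\item $\nand(P^e_0,z_o)$ for each leaf $o$ with $e\notin\sib(o)$;
\item $B(x_{u,e},v,v')$ for each $u$, where $v$ and $v'$ are the upper and the lower end of $e$ in $\mathcal T_u$.
\end{enumerate}
Note that $C'$ is the sum of the budgets of all the selectors, plus $|E|$.

For (S1), fix $u$ and $o$. Select $y_u$ and $z_o$. Make the path to $o$ in $\mathcal T_u$ true and all other tree variables false. Let $x_{u,e}=0$ for $e\in\sib(o)$, and let all other $x$-variables be true.

If $e\notin\sib(o)$, select the code of $u$ in $P^e$ and $Q^e$. The constraint of kind~1 for $u$ is violated. The others of kind~1 receive $0001$, $1001$ or $0101$, those of kinds~2 and~3 hold, and those of kind~4 receive $100$ or $111$.

If $e\in\sib(o)$, select $P^e_0$ and $Q^e_0$. The constraints of kind~1 receive $0010$ or $0001$. Those of kind~2 hold, and so do those of kind~3, because none of them involves $z_o$. Of kind~4, only the constraint for $u$ is violated.

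So every group costs exactly one, and the total cost is $C'$.

For (S2), we count the cost beyond the budgets of the selectors. If no $z_o$ is true, this is at least $2m>|E|$ and we are done. So fix a true output $z_o$.

Let $e\notin\sib(o)$. Either one of the two selectors of $e$ has no true output and exceeds its budget, or some pair $P^e_a,Q^e_b$ is true. In the latter case a constraint of group $e$ is violated: one of kind~1 if $(a,b)$ is a code, one of kind~3 if $(a,b)=(0,0)$, and one of kind~2 otherwise. This accounts for $|E|-h$ units without using constraints of kind~4.

If no $y_u$ is true, the first selector exceeds its budget by at least $h+1$, and we have $|E|+1$ units. Otherwise fix a true $y_u$. For each $e\in\sib(o)$, the constraint of kind~4 for $u$ is violated if $x_{u,e}=0$, and that of kind~1 is violated if $x_{u,e}=1$. This gives $h$ further units, so the cost is at least $C'$.

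Finally, suppose that the leaf $o$ of $\mathcal T_u$ is false. Then some edge $e$ on the path to it has a true upper end and a false lower end. Its constraint of kind~4 is violated and has not been counted, since $e\notin\sib(o)$. So the cost is at least $C'+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:patterns} for Pattern III]
Suppose that $(N,\Oh(N^\gamma))$-selectors can be built in polynomial time. The basic selector shows this for $\gamma=1$. We show that it then also holds for $2\gamma/3$.

Fix an integer $j\ge10/\gamma$. Given $N\ge2$, let $m$ be the least power of two with $m^j\ge N$, and let $n=\lceil m^{j/2}\rceil=\Oh(\sqrt N)$. By assumption we have an $(n+1,C_0)$-selector with $C_0=\Oh(N^{\gamma/2})$. Start from the basic $(1,0)$-selector and apply Lemma~\ref{lem:waive} $j$ times. Each application multiplies the previous budget by $\Oh(\log N)$ and adds $\Oh(m^2+mC_0)$. The result has at least $N$ outputs, polynomial size, and budget
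\[
\Oh\bigl((\log N)^j\,(N^{2/j}+N^{1/j+\gamma/2})\bigr)\subseteq\Oh(N^{2\gamma/3}).
\]
A constant number of such improvements brings the exponent below any given $\varepsilon>0$, and Lemma~\ref{lem:selector} applies.
\end{proof}

\section{Finding a pattern in the remaining languages}\label{sec:classify}

Throughout this section $\Gamma$ satisfies none of (a)--(d). This assumption and the complexity of $\MinCSP(\Gamma)$ are invariant under taking duals.

\subparagraph{Simulating relations.}
A constraint is made \emph{hard} by repeating it $k+1$ times. We first obtain constants in the usual way.

Since (a) fails, some $R_0\in\Gamma$ misses the all-zero tuple and some $R_1\in\Gamma$ misses the all-one tuple. Choose a tuple from each, write variables $z_0$ and $z_1$ in place of its zeros and ones, and impose the two resulting constraints as hard. They allow $z_0z_1=01$ and exclude $00$ and $11$. If some relation contains a tuple but not its complement, a third such constraint excludes $10$. Otherwise complementing all variables preserves the cost, and we may assume $z_0z_1=01$.

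Consequently every relation of $\cl\Gamma$ can be imposed as a hard constraint, with hard equalities realized by identifying variables. We say that $\Gamma$ \emph{simulates} $G$ if
\[
G(\mathbf x)\iff\exists\mathbf y\colon\ \varphi(\mathbf x,\mathbf y)\wedge R(\mathbf z).
\]
Here $R\in\Gamma$, the entries of $\mathbf z$ are taken from $\mathbf x$ and $\mathbf y$, and $\varphi\in\cl\Gamma$ is satisfiable for every value of $\mathbf x$. A constraint $G$ can then be replaced by a hard $\varphi$ and one ordinary constraint $R$, using fresh variables $\mathbf y$, without changing $k$. A simulated relation lies in $\cl\Gamma$ and may itself take the place of $R$ in a further simulation. By Lemma~\ref{lem:patterns} it suffices to simulate a pattern.

Both unit constraints are simulated. For $x$, take a minimal tuple of $R_0$, let $x$ occupy one of its true coordinates, and fix all other coordinates. The constraint $\neg x$ is obtained dually from $R_1$.

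\subparagraph{Negative relations.}
Let $R$ be a negative relation. A coordinate is \emph{free} if it takes both values in $R$, and \emph{frozen} otherwise. An \emph{arc} $a\to c$ is a pair of distinct free coordinates such that $a=1$ implies $c=1$ in $R$. We call $a$ a \emph{tail} and $c$ a \emph{head}. A \emph{conflict} is a minimal set of free coordinates that are never all true. It has at least two elements, and $R$ is defined by its frozen values, arcs and conflicts.

If a set $U$ of free coordinates contains no conflict, there is a least tuple $\sigma_U\in R$ in which $U$ is true. Its true free coordinates are those in $U$ and the heads of the arcs leaving $U$. We write $\sigma_a$ for $\sigma_{\{a\}}$. We will use two consequences.
\begin{itemize}
\item No arc joins two elements of a conflict, so the projection of $R$ onto a conflict is the negative clause on it. Fixing coordinates to $1$ gives all shorter negative clauses.
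\item If $a\to c$ is an arc and $c\to a$ is not, then the projection of $R$ onto $(a,c)$ is the implication.
\end{itemize}

\begin{lemma}\label{lem:obstruction}
A negative relation $R$ that is not split has one of the following.
\begin{enumerate}
\item[(A)] Arcs $a\to c$ and $b\to d$ such that $a\neq d$ and $a\to d$ is not an arc.
\item[(B)] An arc $b\to d$ and a conflict $N$ that contains neither $d$ nor any tail, while (A) does not occur.
\item[(C)] An arc and a coordinate frozen to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that none of these occurs. We show that $R$ is split.

If $R$ has no arcs, let $H$ be the set of coordinates frozen to $1$, and let $g$ be the hyperarc from $\top$ to $H$.

If $R$ has arcs, then no coordinate is frozen to $1$. Let $H$ be the set of all heads. Let $g$ be the hyperarc from the tails and the coordinates frozen to $0$ to $H$. Since (A) does not occur, $g$ vanishes on $R$. Since (B) does not occur, every conflict contains a tail or all of $H$.

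In both cases let $f=1$ if all of $H$ is true and, in addition, a coordinate frozen to $0$ or a whole conflict is true. Then $f$ is monotone, it vanishes on $R$, and $f$ and $g$ are never both $1$.

Now consider a tuple outside $R$ with $g=0$. It respects all arcs and all coordinates frozen to $1$. So it makes a coordinate frozen to $0$ or a whole conflict true. In either case all of $H$ is true, because a tail of $g$ is true or the conflict contains $H$. Hence $f=1$, and $\chi_R=g+f$.
\end{proof}

\begin{lemma}\label{lem:AB}
If $\Gamma$ simulates a negative relation $R$ with (A) or (B), then it simulates Pattern I or Pattern II.
\end{lemma}

\begin{proof}
Coordinates that we do not mention are existentially quantified.

Suppose that (A) occurs. By transitivity the coordinates $a,c,b,d$ are distinct, and $b$ and $d$ are false in $\sigma_a$. If $R$ has no conflict, the projection onto $(a,c,b,d)$ is Pattern I. The required tuples come from $\sigma_\emptyset$, from $\sigma_a$, and from the tuple in which all free coordinates are true.

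If $R$ has a conflict, then $\cl\Gamma$ contains the negative 2-clause, and we impose $\neg c\vee\neg q$ as a hard constraint. If $b\to a$ is not an arc, we identify $a$ with $p$. If it is an arc, then $\cl\Gamma$ contains the implication, since $a\to b$ is not an arc, and we impose $p\to a$. In the resulting relation on $(p,q,b,d)$, both $pq=11$ and $bd=10$ violate $R$. The tuples $0000$ and $0100$ come from $\sigma_\emptyset$, the tuple $1000$ from $\sigma_a$, and $0011$ from $\sigma_b$. This is Pattern II.

Suppose that (B) occurs, and let $H$ be the set of heads. As (A) does not occur, all of $H$ is true in $\sigma_b$, so $N\not\subseteq H$. Choose $u\in N\setminus H$ if this set has at least two elements, and $u\in N\cap H$ otherwise. Identify all coordinates of the nonempty set $N\setminus(H\cup\{u\})$ with $q$. Fix the coordinates of $(N\cap H)\setminus\{u\}$ to $1$. If $u\notin H$, identify $u$ with $p$. If $u\in H$, then $b\to u$ is an arc and $u$ is not a tail, so $\cl\Gamma$ contains the implication, and we impose $p\to u$.

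Now $pq=11$ makes all of $N$ true and violates $R$, and so does $bd=10$. If $pq\ne11$, the coordinates forced to be true form a proper subset $U$ of $N$. Since $N$ contains no tail, no other free coordinate is true in $\sigma_U$. As $b,d\notin N$, this gives the tuples $0000$, $1000$ and $0100$. The true free coordinates of $\sigma_b$ are $b$ and those in $H$, which gives $0011$. This is Pattern II.
\end{proof}

\subparagraph{The mixed case.}
Obstruction (C) is not hard by itself, as the example after Theorem~\ref{thm:main} shows. It becomes hard exactly when (d) fails as well.

\begin{lemma}\label{lem:C}
If $\Gamma$ is negative and some relation of $\Gamma$ has (C), then $\Gamma$ simulates one of the three patterns.
\end{lemma}

\begin{proof}
Projecting onto the coordinate $x$ frozen to $1$ and the arc $b\to d$ gives a relation $B(x,b,d)$ as in Pattern III. If some relation of $\Gamma$ has a conflict with at least three elements, we impose $\neg x\vee\neg p\vee\neg q$ as a hard constraint and quantify $x$. The result is Pattern II.

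Otherwise $\Gamma$ is bijunctive. Since (d) fails, there are $R\in\Gamma$ and $\tau\in R$ such that $R\oplus\tau$ is not split. This relation is bijunctive and contains the all-zero tuple. So it is negative, its conflicts have size two, and no coordinate is frozen to $1$. By Lemma~\ref{lem:obstruction} it has (A) or (B).

We define literals $\lambda_1,\dots,\lambda_4$ on four distinct free coordinates of $R$.
\begin{itemize}
\item In case (A), $\lambda_1$ says that $a$ differs from $\tau$, and $\lambda_2$ says that $c$ agrees with $\tau$.
\item In case (B), $\lambda_1$ and $\lambda_2$ say that the first and the second element of $N$ differ from $\tau$.
\item In both cases, $\lambda_3$ says that $b$ differs from $\tau$, and $\lambda_4$ says that $d$ agrees with $\tau$.
\end{itemize}
Then in $R$
\begin{equation}\label{eq:literals}
\lambda_1\wedge\lambda_2\ \text{ and }\ \lambda_3\wedge\lambda_4\ \text{ never hold, while }\ \lambda_1\wedge\lambda_4,\ \ \lambda_2\wedge\lambda_4\ \text{ and }\ \lambda_3\ \text{ can each hold.}
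\end{equation}
It follows from \eqref{eq:literals} that no two of the four literals are equivalent in $R$.

Suppose that $R$ has no conflict. Then both forbidden pairs come from arcs of $R$, say $\{\lambda_1,\lambda_2\}=\{a',\neg c'\}$ and $\{\lambda_3,\lambda_4\}=\{b',\neg d'\}$. If $\lambda_4=\neg d'$, then $a'\to d'$ is not an arc. If $\lambda_4=b'$, then $b'\to c'$ is not an arc. So $R$ has (A), and Lemma~\ref{lem:AB} applies.

Suppose that $R$ has a conflict, so that $\cl\Gamma$ contains the negative 2-clause. We attach signals $p,q,y,x$ to $\lambda_1,\dots,\lambda_4$ such that a true signal $s$ forces its literal.
\begin{itemize}
\item For a negative literal $\neg u$ we impose $\neg s\vee\neg u$.
\item For a positive literal $u$ we identify $s$ with $u$, provided that no arc joins two of the positive literals.
\item If there is such an arc, its reverse is not an arc, because the literals are inequivalent. Then $\cl\Gamma$ contains the implication, and we impose $s\to u$ for every positive literal $u$.
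\end{itemize}
Let $W(p,q,y,x)$ be the simulated relation. By \eqref{eq:literals} it has no tuple with $pq=11$ or $yx=11$.

Let $\Lambda$ be a set of our literals that can hold simultaneously in $R$, and let $U$ be the set of its positive members. The tuple $\sigma_U$ satisfies all of $\Lambda$. Together with making exactly the signals of $\Lambda$ true, it satisfies all the hard constraints and identifications. Taking $\Lambda$ to be $\{\lambda_4\}$, $\{\lambda_1,\lambda_4\}$, $\{\lambda_2,\lambda_4\}$ and $\{\lambda_3\}$ shows that $W$ contains $0001$, $1001$, $0101$ and $0010$. Thus $B$ and $W$ form Pattern III.
\end{proof}

\subparagraph{Combining the cases.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Lemma~\ref{lem:upper}. For the lower bound we go through the cases of Lemma~\ref{lem:post}, passing to the dual where necessary.

(i) From $(x\wedge y)\to z$ and the constants we can define the negative 3-clause. An ordinary unit constraint $u$, with hard constraints $(u\wedge b)\to d$ and $\neg u\vee\neg p\vee\neg q$, simulates $(\neg p\vee\neg q)\wedge(b\to d)$. This is Pattern II.

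(ii) All linear equations over $\mathbb F_2$ lie in $\cl\Gamma$. With the help of a unit constraint, each of them is simulated. The relation $G=(a=c)\wedge(b=d)$ is Pattern I. Of the three equations
\[
a\oplus c=0,\qquad b\oplus d=0,\qquad a\oplus c\oplus b\oplus d=0,
\]
none is violated if $G$ holds, and exactly two are violated otherwise. So $\MinCSP(\{G\})$ with constants reduces to $\MinCSP(\Gamma)$ with parameter $2k$.

(iii) Since (d) fails, some $R\oplus\tau$ is not split. It is simulated by means of hard disequalities. It is bijunctive and contains the all-zero tuple, so it is negative and does not have (C). Lemmas~\ref{lem:obstruction} and~\ref{lem:AB} give a pattern.

(iv) Let $\Gamma$ be negative. Since (b) fails, some relation of $\Gamma$ has (A), (B) or (C) by Lemma~\ref{lem:obstruction}. Lemma~\ref{lem:AB} or Lemma~\ref{lem:C} gives a pattern.

In each case Lemma~\ref{lem:patterns} rules out a polynomial compression, unless $\collapse$.
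\end{proof}

\section{Conclusions}

We have classified all finite Boolean constraint languages according to whether $\MinCSP$ has a polynomial kernel, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Every kernel that exists is obtained deterministically from closest sets, representative sets and cut covering.

Several questions remain. The degree of our kernels depends on the arity of $\Gamma$, and we have not determined the best exponents. Our lower bounds are OR-compositions, so they do not exclude polynomial Turing kernels.

The main next step is to go beyond the Boolean domain, where \textsc{Multiway Cut} and \textsc{Subset Feedback Vertex Set} lie. Theorem~\ref{thm:main} says nothing about these problems, and in particular it does not narrow the gap in kernel size pointed out in~\cite{HK}. The three patterns remain obstructions over any domain, but closest sets alone do not explain the known kernels there.

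\end{document}
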